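\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tf}{tf}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gS}{g_{\mathbb{S}}}
\newcommand{\gdS}{g_{\mathrm{dS}}}
\newcommand{\MdS}{M_{\mathrm{dS}}}

\begin{document}

\title[De Sitter space in Gaussian gauge]{Stability of de Sitter Space and Expansion at the Conformal Boundary in Gaussian Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that de Sitter space is nonlinearly stable in $n+1$ dimensions, for every $n\geq3$, and that the perturbed metrics have a full Fefferman--Graham expansion at the conformal boundary. The rescaled metric is smooth there when $n$ is odd. When $n$ is even it is log-smooth, and it is smooth exactly when the obstruction tensor vanishes. The proof uses the Gaussian coordinates of the initial hypersurface, in which the metric has Fefferman--Graham form from the start. One energy identity shows that these coordinates are global, and the expansion then follows from an ordinary differential equation. The argument applies to every asymptotically de Sitter solution with compact conformal boundary.
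\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Lorentzian metrics $g$ in $n+1$ dimensions, $n\geq 3$, that solve
\begin{equation}\label{eq:Einstein}
\Ric g-ng=0 .
\end{equation}
Every positive cosmological constant can be scaled to this value. With $\gS$ the round metric, de Sitter space is
\[
\MdS=(0,\pi)_\sigma\times\mathbb S^n,\qquad \gdS=\frac{-\dd\sigma^2+\gS}{\sin^2\sigma}.
\]
Its future and past conformal boundaries are $\mathcal I^+=\{\sigma=0\}$ and $\mathcal I^-=\{\sigma=\pi\}$. In the variable $s=2\tan(\sigma/2)\in(0,\infty)$ it has the form
\begin{equation}\label{eq:gauge}
g=\frac{-\dd s^2+H(s)}{s^2},
\end{equation}
where $H(s)=(1+s^2/4)^2\gS$. The time reflection $\sigma\mapsto\pi-\sigma$ becomes $s\mapsto4/s$.

\subsection{Stability}
Friedrich \cite{Fri86} proved the stability of de Sitter space for $n=3$ with his conformal field equations. Anderson \cite{And05} treated odd $n$ using the obstruction tensor; the well-posedness theory needed for this was completed by Kami\'nski \cite{Kam21}. Ringstr\"om \cite{Rin08} proved stability in all dimensions in a generalized harmonic gauge, with leading order asymptotics. For even $n$, Cicortas \cite{Cic24} obtained a sharp scattering theory by working with the ambient metric in double null gauge. Leimbacher \cite{Lei26}, adapting the method of Hintz and Vasy \cite{HV24}, proved stability together with the full expansion for all $n\geq3$. We give a simpler proof of his two main results.

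We pose smooth data $(\gamma,k)$ on $\Sigma=\{\sigma=\sigma_0\}$, subject to the constraints
\begin{equation}\label{eq:constraints}
R_\gamma-|k|_\gamma^2+(\tr_\gamma k)^2=n(n-1),\qquad \dv_\gamma k=\dd\tr_\gamma k .
\end{equation}

\begin{theorem}[Stability, rough version]\label{thm:rough1}
If $(\gamma,k)$ is close to the de Sitter data in a Sobolev norm, then the maximal globally hyperbolic development is future and past geodesically complete and has the form \eqref{eq:gauge} on all of $\MdS$. The metrics $H(s)$ converge as $s\to0$ to a smooth metric $g_{(0)}$ close to $\gS$, and the decaying part of the perturbation is small in weighted norms. The same holds at $\mathcal I^-$.
\end{theorem}

The precise statement is Theorem \ref{thm:global}.

\subsection{Asymptotic expansion}
The second result says that these solutions realize the formal series of Fefferman and Graham \cite{FG85,FG12}. Its precise form is Theorem \ref{thm:expansion}.

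\begin{theorem}[Main result, rough version]\label{thm:rough2}
The solutions of Theorem \ref{thm:rough1} satisfy
\[
H(s)\sim g_{(0)}+\sum_{i\geq2}\ \sum_{m=0}^{\lfloor i/n\rfloor}s^i(\log s)^m g^m_{(i)}\qquad(s\to0).
\]
The terms with $i<n$ are even in $s$ and determined by $g_{(0)}$. All terms are determined by $g_{(0)}$ and $g^0_{(n)}$.
\begin{enumerate}
\item For odd $n$, $H$ is smooth up to $s=0$, and $g^0_{(n)}$ is trace-free and divergence-free.
\item For even $n$, only even $i$ occur, and $g_{(0)}$ determines the trace and divergence of $g^0_{(n)}$. The logarithms are absent, and $H$ is smooth up to $s=0$, if and only if the obstruction tensor of $g_{(0)}$ vanishes.
\end{enumerate}
The same holds at $\mathcal I^-$.
\end{theorem}

Thus each solution induces scattering data at $\mathcal I^\pm$. The converse construction of solutions from such data is in \cite{RSR18,Hin24}; we do not use it.

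\begin{remark}[The trace for even $n$]\label{re:trace}
In \cite[Theorems 1.2 and 4.1]{Lei26}, $g^0_{(n)}$ is said to be trace-free for even $n$ as well. That clause needs correcting: for $n=4$, de Sitter space itself has $g^0_{(4)}=\gS/16$. What is true is that the trace is determined by $g_{(0)}$, in agreement with \cite{FG12,Ren04}. Apart from this correction, we prove Theorems 1.1, 1.2, 3.2 and 4.1 of \cite{Lei26} in full.
\end{remark}

\begin{remark}[Other backgrounds]\label{re:general}
As in \cite[Remark 1.1]{Lei26}, the future part of these results holds near any asymptotically de Sitter solution with compact boundary. By Theorem \ref{thm:expansion}, such a solution satisfies the hypotheses of Theorem \ref{thm:stability} close to $\mathcal I^+$. That theorem treats data on a slice $\{s=s_0\}$, and ordinary Cauchy stability \cite[Chapter 15]{Rin09} reduces any other compact spacelike Cauchy hypersurface to this case.
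\end{remark}

\subsection{Method of proof and outline}
The proof in \cite{Lei26} solves a gauge-fixed equation with constraint damping by Nash--Moser iteration. It then improves the gauge by two infinite sequences of diffeomorphisms, and finally passes to boundary normal coordinates. None of these steps is needed for Theorems \ref{thm:rough1} and \ref{thm:rough2}.

In the Gaussian coordinates of the \emph{initial} hypersurface, $g=-\dd t^2+h_t$. With $s=s_0\exp(-t)$, this is already \eqref{eq:gauge}. So it suffices to control $H$ on the bounded interval $0<s\leq s_0$. In a frame transported along the $s$-lines, the equations are of first order with a quadratic nonlinearity, and their only singular terms are linear, with coefficient $1/s$. These terms contribute a square of favorable sign to the energy identity \eqref{eq:identity}. Global stability then follows from Gr\"onwall's inequality, just as stability on a finite time interval does. The expansion is read off from the equation $s\partial_s(s\partial_s-n)H=F(H)$, whose right-hand side is of higher order in $s$.

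Two earlier works are closest to this argument. Fournodavlos and Smulevici \cite{FSm20} showed, for the local problem with $n=3$ and no cosmological constant, that the two constraints remove the apparent loss of derivatives in a parallel frame in Gaussian gauge. The derivative terms in \eqref{eq:identity} are theirs. We add a multiple of the squared mean curvature to the energy, which gives the singular terms a sign in every dimension. Rendall \cite[Theorem 5]{Ren04} showed that suitable bounds in Gaussian coordinates imply the full expansion, and noted that he could not in general derive these bounds from initial data. Our energy estimate closes this gap, and Section \ref{se:expansion} follows his scheme.

Transported frames were used for stability with a positive cosmological constant and $n=3$ in \cite{Fou21,FSc24}, with a parabolic equation for the lapse. Exploiting the sign of a $1/s$ term on a compactified time interval is the idea of Oliynyk's Fuchsian method \cite{Oli16}; see also \cite{LOW22}.

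Section \ref{se:analysis} fixes notation and states the standard results we use. Section \ref{se:stability} proves stability, and Section \ref{se:expansion} proves the expansion.

\section{Analysis}\label{se:analysis}

\subsection{Function spaces}
Let $X$ be a closed $n$-manifold with a fixed Riemannian metric $b$, whose Levi-Civita connection is $D$. We write $\|\cdot\|_m$ for the $L^2$ Sobolev norm of order $m$ on $(X,b)$ and put
\[
m_0=\lfloor n/2\rfloor+2,\qquad\text{so that}\qquad \|f\|_{C^{l+1}}\leq C_l\|f\|_{l+m_0}.
\]
The symbol $f*h$ denotes a bilinear expression in $f,h$ whose coefficients are smooth on $X$ and independent of $s$. We use Moser's inequalities \cite[Chapter 13, \S3]{Tay}:
\begin{equation}\label{eq:Moser}
\begin{gathered}
\|D^jf*D^lh\|_0\leq C\big(\|f\|_{C^0}\|h\|_{j+l}+\|f\|_{j+l}\|h\|_{C^0}\big),\\
\|\Phi(\cdot,f)\|_m\leq C_m\|f\|_m .
\end{gathered}
\end{equation}
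In the second, $\Phi$ is smooth, $\Phi(\cdot,0)=0$, and $f$ takes values in a fixed closed ball about $0$ in the domain of $\Phi$.

Set $\theta=s\partial_s$. A smooth family $T(s)$ of tensors on $X$ belongs to $\cO(s^a)$ if
\[
|\theta^jD^lT|\leq C_{jl}\,s^a\quad\text{for all $j,l\geq 0$ and small $s>0$}.
\]
Orders add under products. If $a>N\in\mathbb N_0$, then $T$ is $C^N$ up to $s=0$. The space $s^\beta H_{\mathrm b}^d$ of \cite{Lei26} has the norm
\[
\Big(\sum_{j+l\leq d}\int_0^{s_0}s^{-2\beta}\|\theta^jD^lT\|_0^2\,\frac{\dd s}{s}\Big)^{1/2},
\]
and Sobolev embedding gives $\cO(s^a)\subset s^\beta H^\infty_{\mathrm b}\subset\cO(s^\beta)$ for $\beta<a$.

\begin{definition}\label{def:AdS}
A Lorentzian metric $g$ on $(0,\sigma_0]\times X$ is \emph{asymptotically de Sitter} if, for some $\beta\in(0,1]$ and some Riemannian metric $g_{(0)}$ on $X$, all components of $\sigma^2g-(-\dd\sigma^2+g_{(0)})$ lie in $\cO(\sigma^\beta)$.
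\end{definition}

\subsection{Gaussian gauge}
A metric of the form \eqref{eq:gauge}, with each $H(s)$ Riemannian, is said to be in \emph{Gaussian gauge}. Define the endomorphisms and the function
\[
\kappa=\tfrac12H^{-1}\partial_sH,\qquad A=s\kappa,\qquad \tau=\tr\kappa .
\]
With $t=\log(s_0/s)$ we have $g=-\dd t^2+h$, where $h=s^{-2}H$. The future unit normal is $\partial_t=-\theta$, and the slices have shape operator $S=\frac12h^{-1}\partial_th=I-A$. The normal, mixed and tangential parts of $\Ric g$ are given by the standard formulas
\[
-\partial_t\tr S-\tr S^2,\qquad \dv_h S-\dd\tr S,\qquad h\big(\partial_tS+(\tr S)S\big)+\Ric h .
\]
Hence $Z=\Ric g-ng$ has components
\begin{equation}\label{eq:Z}
\begin{aligned}
Z(\theta,\theta)&=-(\theta-2)\tr A-\tr A^2,\\
Z(\theta,\cdot)|_{TX}&=\dv_HA-\dd\tr A,\\
s^2H^{-1}Z|_{TX}&=(\theta-n)A-(\tr A)(I-A)+s^2H^{-1}\Ric H .
\end{aligned}
\end{equation}
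The last line, the sum of its trace and the first line, and the middle line show that \eqref{eq:Einstein} is equivalent to
\begin{align}
\partial_s\kappa+H^{-1}\Ric H-s^{-1}\big((n-1)\kappa+\tau I\big)&=-\tau\kappa,\label{eq:evol}\\
R_H-2(n-1)s^{-1}\tau&=\tr\kappa^2-\tau^2,\label{eq:Ham}\\
\dv_H\kappa-\dd\tau&=0.\label{eq:mom}
\end{align}
The data on $\{s=s_0\}$ are $\gamma=s_0^{-2}H(s_0)$ and $k=\gamma\,(I-s_0\kappa(s_0))$.

We use the theorem of Choquet-Bruhat and Geroch \cite{CB52,CBG69,Rin09}: smooth data satisfying \eqref{eq:constraints} have a globally hyperbolic development solving \eqref{eq:Einstein}, and all such developments embed isometrically in a maximal one. Passing to normal coordinates, we see that data on a slice $\{s=s_1\}$, $s_1>0$, determine a unique smooth solution in Gaussian gauge for $s$ near $s_1$.

\begin{definition}[Obstruction tensor]\label{def:obstruction}
Let $n$ be even. Suppose that $s^2g_+$ is a Lorentzian metric, smooth up to $s=0$, which induces $g_{(0)}$ there, and that $\Ric g_+-ng_+=O(s^{n-2})$ in smooth coordinates. The obstruction tensor of $g_{(0)}$ is
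\[
O=c_n\tf\big(s^{2-n}(\Ric g_+-ng_+)|_{TX}\big)\big|_{s=0},
\]
where $c_n\neq0$ is a constant and $\tf$ is the trace-free part.
\end{definition}

This does not depend on $g_+$; see \cite[Theorem 2.1]{GH05}, and \cite[Section 2]{Lei26} for this signature.

\section{Einstein equation in Gaussian gauge and stability of de Sitter}\label{se:stability}

Fix a solution $\mathring g$ of \eqref{eq:Einstein} on $(0,s_0]\times X$ in Gaussian gauge, with $\mathring H-\mathring g_{(0)}\in\cO(s)$ for a Riemannian metric $\mathring g_{(0)}$. A ring marks quantities belonging to $\mathring g$, and constants may depend on $\mathring g$. For smooth data $(\gamma,k)$ on $\{s=s_0\}$ satisfying \eqref{eq:constraints}, put
\[
\varepsilon_m=\|\gamma-\mathring\gamma\|_{m+1}+\|k-\mathring k\|_m .
\]

\begin{theorem}[Future stability]\label{thm:stability}
If $\varepsilon_{m_0}$ is small enough, the solution with data $(\gamma,k)$ exists in Gaussian gauge on all of $(0,s_0]\times X$. Its slices are Cauchy hypersurfaces, its causal geodesics are future complete, and $H-g_{(0)}\in\cO(s)$ for a smooth Riemannian metric $g_{(0)}$. If also $\varepsilon_{d+m_0}\leq1$ for some $d\in\mathbb N$, then for $j+l\leq d$
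\begin{equation}\label{eq:small}
\|g_{(0)}-\mathring g_{(0)}\|_{C^d}+s^{-1}\big|\theta^jD^l\big((H-g_{(0)})-(\mathring H-\mathring g_{(0)})\big)\big|\leq C_d\,\varepsilon_{d+m_0}.
\end{equation}
\end{theorem}

\subsection{The first order system}
Since $X$ need not have a global frame, we use a bundle map in its place. Given a solution in Gaussian gauge, define endomorphisms $e(s)$ of $TX$ by
\[
\partial_se=-\kappa e,\qquad e(s_0)=(b^{-1}H(s_0))^{-1/2}.
\]
Then $H(e\,\cdot,e\,\cdot)=b$, because this holds at $s_0$ and the left side has zero $s$-derivative. For a local $b$-orthonormal frame $b_i$, the vectors $e_i=e(b_i)$ are thus $H$-orthonormal. With $\nabla$ the connection of $H(s)$, set
\[
K_{ij}=H(\kappa e_i,e_j),\qquad \Gamma_{ijk}=H(\nabla_{e_i}e_j,e_k)-b(D_{e_i}b_j,b_k).
\]
These are the components, in the frame $b_i$, of global tensor fields on $X$. Indeed, $K=e^{-1}\kappa e$, and $\Gamma$ is the difference of the connections $e^{-1}\nabla e$ and $D$, evaluated in the direction $e_i$. Both connections preserve $b$, so
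\begin{equation}\label{eq:sym}
\Gamma_{ijk}=-\Gamma_{ikj},\qquad K_{ij}=K_{ji}.
\end{equation}
Repeated indices are summed, and $D_{e_i}K_{jk}$ means $(D_{e_i}K)(b_j,b_k)$.

For any triple of tensors $w=(f,\Gamma,K)$ satisfying \eqref{eq:sym}, write $v_j=\Gamma_{iij}$ and $\tau=K_{ii}$. Define the linear operator $L_ew=(L^1,\dots,L^5)$ by
\begin{align*}
L^1&=\partial_sf,\\
L^2_{ijk}&=\partial_s\Gamma_{ijk}-D_{e_j}K_{ik}+D_{e_k}K_{ij},\\
L^3_{ij}&=\partial_sK_{ij}+D_{e_l}\Gamma_{ijl}+D_{e_i}v_j-s^{-1}\big((n-1)K_{ij}+\tau\delta_{ij}\big),\\
L^4&=D_{e_i}v_i-(n-1)s^{-1}\tau,\\
L^5_j&=D_{e_i}K_{ij}-D_{e_j}\tau .
\end{align*}

\begin{lemma}[Structure of the equations]\label{le:system}
For every solution in Gaussian gauge, $u=(e,\Gamma,K)$ satisfies
\begin{equation}\label{eq:system}
L_eu=u*u,
\end{equation}
with coefficients on the right that depend only on $b$.
\end{lemma}

\begin{proof}
The first component is $\partial_se_i=-K_{ij}e_j$. For the others we compute at a point where $Db_i=0$. There, the usual formulas in the orthonormal frame $e_i$ give
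\begin{align}
H((\nabla_{e_i}\kappa)e_j,e_k)&=D_{e_i}K_{jk}+\Gamma*K,\label{eq:nablaK}\\
H(R^H(e_l,e_i)e_j,e_k)&=D_{e_l}\Gamma_{ijk}-D_{e_i}\Gamma_{ljk}+\Gamma*\Gamma+b(R^b(e_l,e_i)b_j,b_k),\notag
\end{align}
where $R^H$ and $R^b$ are the curvature tensors. The last term is of the form $e*e$. Contracting, we get
\[
(\Ric H)(e_i,e_j)=D_{e_l}\Gamma_{ijl}+D_{e_i}v_j+u*u,\qquad R_H=2D_{e_i}v_i+u*u .
\]
Also $\partial_sK=e^{-1}(\partial_s\kappa)e$. So \eqref{eq:evol}, \eqref{eq:Ham} and \eqref{eq:mom} are the third, fourth and fifth components of \eqref{eq:system}.

For the second, view $\kappa$ as the bilinear form $\frac12\partial_sH$, and let $Y$ be a vector field independent of $s$. The variation of the Levi-Civita connection is
\[
H((\partial_s\nabla)_Ye_j,e_k)=(\nabla_Y\kappa)(e_j,e_k)+(\nabla_{e_j}\kappa)(Y,e_k)-(\nabla_{e_k}\kappa)(Y,e_j).
\]
In $\partial_s[H(\nabla_Ye_j,e_k)]$, the derivatives of $H$, $e_j$ and $e_k$ together contribute $-(\nabla_Y\kappa)(e_j,e_k)$, which cancels the first of these terms. The term $b(D_Yb_j,b_k)$ does not depend on $s$. Taking $\partial_se_i=-K_{il}e_l$ into account in the first slot, we find
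\[
\partial_s\Gamma_{ijk}=(\nabla_{e_j}\kappa)(e_i,e_k)-(\nabla_{e_k}\kappa)(e_i,e_j)-K_{il}\Gamma_{ljk}.
\]
Now apply \eqref{eq:nablaK}.
\end{proof}

\subsection{Energy estimates}
For $w=(f,\Gamma,K)$ as above, define
\[
E(w)=|f|^2+\tfrac12|\Gamma|^2+|K|^2+(n-2)\tau^2,\qquad J_l=K_{ij}\Gamma_{ijl}+K_{lj}v_j-\tau v_l .
\]

\begin{lemma}[Energy inequality]\label{le:energy}
Let $e(s)$ be any smooth family of endomorphisms, and let $w$ be smooth and satisfy \eqref{eq:sym}. Then, with $C$ independent of $s$,
\begin{equation}\label{eq:energy}
-\frac{\dd}{\dd s}\int_XE(w)\leq C\big(\|e\|_{C^1}\|w\|_0^2+\|w\|_0\|L_ew\|_0\big).
\end{equation}
The same holds if $w$ carries additional tensor indices, which are summed over in $E$.
\end{lemma}

\begin{proof}
We have $L^3_{ii}-2L^4=\partial_s\tau-s^{-1}\tau$. Using \eqref{eq:sym},
\begin{align*}
f\cdot L^1&=\tfrac12\partial_s|f|^2,\\
\tfrac12\Gamma_{ijk}L^2_{ijk}&=\tfrac14\partial_s|\Gamma|^2+\Gamma_{ijl}D_{e_l}K_{ij},\\
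K_{ij}L^3_{ij}&=\tfrac12\partial_s|K|^2+K_{ij}D_{e_l}\Gamma_{ijl}+K_{lj}D_{e_l}v_j-\tfrac{n-1}s|K|^2-\tfrac1s\tau^2,\\
-\tau L^4&=-\tau D_{e_l}v_l+\tfrac{n-1}s\tau^2,\\
v_jL^5_j&=v_jD_{e_l}K_{lj}-v_lD_{e_l}\tau,\\
(n-2)\tau(L^3_{ii}-2L^4)&=\tfrac{n-2}2\partial_s\tau^2-\tfrac{n-2}s\tau^2 .
\end{align*}
Add these six lines. The terms $\tau^2/s$ cancel, and the spatial derivatives add up to $D_{e_l}J_l$. Therefore
\begin{equation}\label{eq:identity}
\tfrac12\partial_sE(w)+D_{e_l}J_l=\frac{n-1}{s}|K|^2+w*L_ew .
\end{equation}
Integrate over $(X,b)$ and discard the nonnegative term $\frac{n-1}s|K|^2$. Writing $e_l=e_l^ab_a$, the divergence theorem gives $\int D_{e_l}J_l=-\int(D_ae_l^a)J_l$, and \eqref{eq:energy} follows. Additional indices play no role in the computation, since $D$ preserves $b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stability} and stability of de Sitter space}

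\begin{proof}[Proof of Theorem \ref{thm:stability}]
By hypothesis, $\mathring H$, $\mathring H^{-1}$ and $\mathring\kappa$ are bounded on $(0,s_0]$ together with all their spatial derivatives. By the linear equation defining $\mathring e$, the same is true of $\mathring e$, and hence of $\mathring u$ and $\mathring e^{-1}$. Fix $\delta\in(0,1]$ such that the endomorphisms within distance $\delta$ of some $\mathring e(s)$ lie in a compact set of invertible ones.

Let $(s_*,s_0]$, $s_*\geq0$, be the maximal interval on which the solution exists in Gaussian gauge, and put $w=u-\mathring u$. Since $u(s_0)$ is a smooth function of $(\gamma,D\gamma,k)$, \eqref{eq:Moser} shows that, for small $\varepsilon_{m_0}$,
\[
\|w(s_0)\|_m\leq C_m\varepsilon_m\qquad(m\geq m_0).
\]

\emph{Step 1. A priori estimate.} Suppose that $\|w\|_{C^1}\leq\delta$ on $[s_1,s_0]$, and let $m\geq m_0$. Subtract the equations \eqref{eq:system} for $u$ and $\mathring u$. The operator $L_e-L_{\mathring e}$ has no singular term, so
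\[
L_ew=w*w+\mathring u*w+D\mathring u*w,\qquad\text{whence}\qquad\|L_ew\|_m\leq C_m\|w\|_m .
\]
The operator $D$ commutes with $\partial_s$, with the $1/s$ terms and with contractions. So for $p\leq m$ the Leibniz and Ricci identities give
\[
L_eD^pw-D^pL_ew=\sum_{j=1}^pD^je*D^{p+1-j}w+\sum_{j<p}e*D^jw .
\]
By \eqref{eq:Moser} applied to $De$ and $Dw$, the $L^2$ norm of this is at most
\[
C_m\big(\|e\|_{C^1}\|w\|_m+\|e\|_m\|w\|_{C^1}\big)\leq C_m'\|w\|_m .
\]
Here we used $\|e\|_m\leq\|\mathring e\|_m+\|w\|_m$ and $\|w\|_{C^1}\leq\min(1,C\|w\|_m)$.

Now apply Lemma \ref{le:energy} to each $D^pw$. The energy $\mathcal E_m=\sum_{p\leq m}\int E(D^pw)$, which is equivalent to $\|w\|_m^2$, satisfies $-\partial_s\mathcal E_m\leq C_m\mathcal E_m$. Since the interval has length at most $s_0$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:apriori}
\|w(s)\|_m\leq C_m\varepsilon_m\qquad(m\geq m_0)
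\end{equation}
on $[s_1,s_0]$, with $C_m$ independent of $s_1$. If $\varepsilon_{m_0}$ is small, the case $m=m_0$ improves our assumption to $\|w\|_{C^1}\leq\delta/2$. By continuity, \eqref{eq:apriori} holds on all of $(s_*,s_0]$, for every $m\geq m_0$.

\emph{Step 2. Global existence.} The first three components of \eqref{eq:system} express $\theta u$ as a polynomial in $s$, $u$ and $Du$. Moreover, $\partial_sH=2K(e^{-1}\cdot,e^{-1}\cdot)$. By induction,
\begin{equation}\label{eq:Phi}
\theta^jD^l\partial_sH=\Phi_{jl}(s,x,u,Du,\dots,D^{j+l}u),
\end{equation}
where $\Phi_{jl}$ is smooth for $s\geq0$ and $e$ invertible. By Step 1, all these quantities are bounded, and $H=b(e^{-1}\cdot,e^{-1}\cdot)$ is uniformly positive definite.

Suppose $s_*>0$. Then $H$ extends smoothly to $[s_*,s_0]$ and induces data on $\{s=s_*\}$ satisfying the constraints. These data have a local solution in Gaussian gauge. By \eqref{eq:evol}, it has the same Taylor series at $s_*$ as $H$. It therefore extends $H$ smoothly beyond $s_*$, contradicting maximality. So $s_*=0$.

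\emph{Step 3. Behavior at $s=0$.} We have shown that $\partial_sH\in\cO(1)$. Hence $H$ has a smooth positive definite limit $g_{(0)}$, and $H-g_{(0)}=\int_0^s\partial_sH\in\cO(s)$. If $\varepsilon_{d+m_0}\leq1$, then \eqref{eq:apriori}, \eqref{eq:Phi} and the mean value theorem give
\[
|\theta^jD^l\partial_s(H-\mathring H)|\leq C\|w\|_{C^d}\leq C_d\,\varepsilon_{d+m_0}\qquad(j+l\leq d).
\]
Integrating in $s$ yields \eqref{eq:small}.

\emph{Step 4. Completeness.} Write $g=-\dd t^2+h$ as before. On compact $t$-intervals, $h$ is bounded below by a multiple of $b$. So a causal curve on which $t$ stays bounded has an endpoint, and the slices are Cauchy hypersurfaces. Since $A\in\cO(s)$, we have $\partial_th=2h(I-A)\geq0$ for large $t$. A future inextendible causal geodesic thus has $t\to\infty$, and eventually $\ddot t=-\frac12(\partial_th)(\dot x,\dot x)\leq0$. A concave function cannot tend to $+\infty$ on a bounded interval, so the affine parameter is unbounded.
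\end{proof}

We now take $\mathring g=\gdS$, $b=\gS$ and $s_0=2\tan(\sigma_0/2)$. Let $\chi(\sigma)$ be a smooth cutoff which equals $1$ near $0$ and is supported in $[0,\sigma_0/2)$.

\begin{theorem}[Global stability of de Sitter space]\label{thm:global}
Let $d\in\mathbb N$, $\beta\in(0,1)$ and $\delta_0>0$. There is $\epsilon>0$ with the following property. If smooth data on $\Sigma$ satisfy \eqref{eq:constraints} and $\varepsilon_{d+m_0}\leq\epsilon$, then their maximal globally hyperbolic development is $(\MdS,g)$, with $g$ in Gaussian gauge for all $s\in(0,\infty)$. All its causal geodesics are complete. For $\sigma\leq\sigma_0$,
\[
g=\gdS+\chi h_0+\tilde h,\qquad h_0=\sigma^{-2}(g_{(0)}-\gS),\qquad \sigma^2\tilde h\in\cO(\sigma)\subset\sigma^\beta H_{\mathrm b}^\infty,
\]
where $g_{(0)}$ is a smooth metric on $\mathbb S^n$ and
\[
\|g_{(0)}-\gS\|_d+\|\sigma^2\tilde h\|_{\sigma^\beta H_{\mathrm b}^d}\leq\delta_0 .
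\]
The same description holds for $\sigma\geq\sigma_0$ in the variable $\pi-\sigma$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:stability} on $0<s\leq s_0$, and again, with time reversed, on $0<4/s\leq4/s_0$. Near $\Sigma$ both solutions agree with the local solution in Gaussian gauge, so they join smoothly. The result is a globally hyperbolic development whose causal geodesics are complete. Such a spacetime has no proper extension, so it is the maximal development.

Since $g-\gdS=s^{-2}(H-\mathring H)$ and $\mathring g_{(0)}=\gS$,
\[
\sigma^2\tilde h=\frac{\sigma^2}{s^2}\big((H-g_{(0)})-(\mathring H-\gS)\big)+\Big(\frac{\sigma^2}{s^2}-\chi\Big)(g_{(0)}-\gS).
\]
The function $\sigma/s$ is smooth and positive on $[0,\sigma_0]$ and equals $1$ at $\sigma=0$. Thus $\sigma^2\tilde h\in\cO(\sigma)$. The norm bound follows from \eqref{eq:small}, because $\sigma^{1-\beta}\in L^2((0,\sigma_0),\dd\sigma/\sigma)$. The past is treated in the same way.
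\end{proof}

\section{Expansion at the conformal boundary}\label{se:expansion}

\subsection{The ordinary differential equation}
From $\theta H=2HA$ we get
\[
\theta(\theta-n)H=2H\big(2A^2+(\theta-n)A\big).
\]
For a solution, the last line of \eqref{eq:Z} gives $(\theta-n)A$, and \eqref{eq:Ham} eliminates the term linear in $\tr A$. The result is
\begin{equation}\label{eq:ODE}
\theta(\theta-n)H=F(H),
\end{equation}
where
\[
F(H)=-2s^2\Big(\Ric H-\frac{R_H}{2(n-1)}H\Big)+2H\Big(2A^2-(\tr A)A+\frac{(\tr A)^2-\tr A^2}{2(n-1)}I\Big).
\]
We only need the following property of $F$.
\begin{itemize}
\item[$(\ast)$] $F(H)$ is a polynomial in $s^2$, $H^{\pm1}$, $DH$, $D^2H$ and $\theta H$, with coefficients smooth on $X$. Each monomial contains either exactly one factor $s^2$, or none and two factors $\theta H$.
\end{itemize}

\begin{lemma}\label{le:ODE}
Let $a\notin\{0,n\}$. If $\theta(\theta-n)T\in\cO(s^a)$, then $T\in T_0+s^nT_n+\cO(s^a)$ for smooth tensors $T_0,T_n$ independent of $s$.
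\end{lemma}

\begin{proof}
For $c\neq a$, the operator $\theta-c$ has the right inverse $f\mapsto s^c\int_{s_1}^sr^{-c-1}f(r)\,\dd r$ on $\cO(s^a)$. Here $s_1=0$ if $c<a$, and $s_1>0$ is fixed if $c>a$. Use this for $c=0$ and $c=n$. The kernel of $\theta(\theta-n)$ consists of the tensors $T_0+s^nT_n$.
\end{proof}

\subsection{Precise expansion at the conformal boundary}

\begin{theorem}[Expansion at the conformal boundary]\label{thm:expansion}
Let $n\geq3$, and let $g$ be an asymptotically de Sitter solution of \eqref{eq:Einstein} with boundary metric $g_{(0)}$. After a diffeomorphism of collar neighborhoods that is the identity on $\mathcal I^+$, $g$ is in Gaussian gauge; none is needed if $g$ is already in this gauge. There are smooth symmetric $2$-tensors $g^m_{(i)}$ on $X$ such that, for every $N\geq1$,
\begin{equation}\label{eq:expansion}
H-g_{(0)}-\sum_{i=2}^N\sum_{m=0}^{\lfloor i/n\rfloor}s^i(\log s)^mg^m_{(i)}\in\cO(s^{N+1/2})\subset s^NH^\infty_{\mathrm b}\cap C^N .
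\end{equation}
For $i<n$, the tensor $g^0_{(i)}$ is determined by $g_{(0)}$, and it vanishes if $i$ is odd. All coefficients are determined by $g_{(0)}$ and $g^0_{(n)}$. Moreover:
\begin{enumerate}
\item If $n$ is odd, then $g^m_{(i)}=0$ for $m>0$, and $H$ is smooth up to $s=0$. The tensor $g^0_{(n)}$ is trace-free and divergence-free with respect to $g_{(0)}$.
\item If $n$ is even, then $g^m_{(i)}=0$ for odd $i$. The trace and divergence of $g^0_{(n)}$ are determined by $g_{(0)}$, and $g^1_{(n)}$ is a nonzero constant times the obstruction tensor $O$ of $g_{(0)}$. If $O=0$, then $g^m_{(i)}=0$ for $m>0$ and $H$ is smooth up to $s=0$. If $O\neq0$, then $H$ is not $C^n$ up to $s=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $g$ is not in Gaussian gauge, first apply Proposition \ref{prop:normal} below. We may then assume $H-g_{(0)}\in\cO(s^\beta)$.

\emph{Step 1. Existence of an expansion.} If $H-g_{(0)}\in\cO(s^a)$ with $a>0$, then $(\ast)$ gives $F(H)\in\cO(s^{a'})$, where $a'=\min(2a,2)<n$. By Lemma \ref{le:ODE}, $H-g_{(0)}\in\cO(s^{a'})$. After finitely many repetitions, $H-g_{(0)}\in\cO(s^2)$.

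Put $\ell=\log s$. We construct polynomials $G_i(\ell)$, whose coefficients are smooth tensors on $X$, such that for all $N\geq2$
\begin{equation}\label{eq:induction}
T:=H-H^{<N}\in\cO(s^{N-1/2}),\qquad H^{<N}:=g_{(0)}+\sum_{2\leq i<N}s^iG_i(\ell).
\end{equation}
The case $N=2$ has just been proved. Assume \eqref{eq:induction} for some $N$. Since $\theta H$ and $\theta H^{<N}$ lie in $\cO(s)$, property $(\ast)$ gives $F(H)-F(H^{<N})\in\cO(s^{N+1/2})$. Expand the inverse of $H^{<N}$ in a geometric series. Then, modulo $\cO(s^{N+1/2})$,
\[
\theta(\theta-n)T\equiv F(H^{<N})-\theta(\theta-n)H^{<N}
\]
is a finite sum of terms $s^i\ell^m$, $i\leq N$, with smooth coefficients. The left side lies in $\cO(s^{N-1/2})$, so only $i=N$ occurs. Thus $\theta(\theta-n)T\equiv s^NF_N(\ell)$, where $F_N$ is the coefficient of $s^N$ in $F(H^{<N})$. Choose a polynomial solution of
\begin{equation}\label{eq:recursion}
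(N+\partial_\ell)(N-n+\partial_\ell)G_N=F_N .
\end{equation}
By Lemma \ref{le:ODE}, $T-s^NG_N\in T_0+s^nT_n+\cO(s^{N+1/2})$. The left side lies in $\cO(s^{N-1/2})$, so $T_0=0$, and $T_n=0$ if $n<N$. If $n>N$, the term $s^nT_n$ belongs to the remainder. If $n=N$, we add $T_n$ to $G_n$, which preserves \eqref{eq:recursion}. This proves \eqref{eq:induction} for $N+1$. We define $g^m_{(i)}$ by $G_i=\sum_m\ell^mg^m_{(i)}$.

\emph{Step 2. The coefficients.} By $(\ast)$, $F_N$ is a sum of terms that are multilinear in $G_{i_1},\dots,G_{i_p}$ and their derivatives in $x$ and $\ell$, where
\[
i_1,\dots,i_p<N,\qquad i_1+\dots+i_p\in\{N-2,N\}.
\]
The coefficients of these terms depend only on $g_{(0)}$. For $N\neq n$, the operator in \eqref{eq:recursion} is invertible on polynomials and preserves their degree. Induction on $N$ now gives the following.
\begin{itemize}
\item For $N<n$, $G_N$ is independent of $\ell$, is determined by $g_{(0)}$, and vanishes if $N$ is odd.
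\item $F_n$ is independent of $\ell$, is determined by $g_{(0)}$, and vanishes if $n$ is odd. By \eqref{eq:recursion}, $G_n=g^0_{(n)}+\ell g^1_{(n)}$ with $g^1_{(n)}=F_n/n$.
\item For $N>n$, $G_N$ is determined by $g_{(0)}$ and $g^0_{(n)}$ and has degree at most $N/n$. It has degree zero if $g^1_{(n)}=0$. It vanishes if $n$ is even and $N$ is odd.
\end{itemize}
This proves \eqref{eq:expansion}. If $g^1_{(n)}=0$, then $H$ is a polynomial in $s$ plus a $C^N$ remainder for every $N$, so it is smooth. Otherwise the term $s^n\ell g^1_{(n)}$ prevents $H$ from being $C^n$.

\emph{Step 3. Trace, divergence and obstruction tensor.} Let $g'$ be the metric \eqref{eq:gauge} formed with $H'=H^{<n}$, and mark its quantities with a prime. Since $H'$ is an even polynomial in $s$, the three expressions \eqref{eq:Z} for $Z'$ are smooth and even in $s$. They are determined by $g_{(0)}$. Modulo $\cO(s^{n+1/2})$ we have $H\equiv H'+s^nG_n$ and
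\[
A\equiv A'+s^nB,\qquad 2g_{(0)}B=ng^0_{(n)}+(1+n\ell)g^1_{(n)} .
\]
Subtract \eqref{eq:Z} for $g$ from \eqref{eq:Z} for $g'$. Since $Z=0$ and $A,A'\in\cO(s)$, we obtain, modulo $\cO(s^{n+1/2})$,
\begin{align*}
Z'(\theta,\theta)&\equiv s^n(n-2+\partial_\ell)\tr B,\\
Z'(\theta,\cdot)|_{TX}&\equiv-s^n(\dv_{g_{(0)}}B-\dd\tr B),\\
s^2H'^{-1}Z'|_{TX}&\equiv-s^n\big(\partial_\ell B-(\tr B)I\big).
\end{align*}
The left sides are smooth, so they are $O(s^n)$ and the right sides contain no $\ell$. As $n\neq2$, the first line forces $\tr g^1_{(n)}=0$. The first two lines then express the trace and divergence of $g^0_{(n)}$ in terms of $g_{(0)}$. For odd $n$, the left sides have no $s^n$ term and $g^1_{(n)}=0$, so the trace and divergence vanish.

Finally, $Z'=O(s^{n-2})$ in smooth coordinates, so for even $n$ we may take $g_+=g'$ in Definition \ref{def:obstruction}. The trace-free part of the third line gives $O=-\frac n2c_n\,g^1_{(n)}$.
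\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough2}]
The solution of Theorem \ref{thm:global} is asymptotically de Sitter and in Gaussian gauge, in the variable $s$ at $\mathcal I^+$ and in $4/s$ at $\mathcal I^-$. So Theorem \ref{thm:expansion} applies directly at both ends. To write the two expansions in $\sigma$ and $\pi-\sigma$, as in \cite{Lei26}, pull back by a diffeomorphism $(0,\pi)\to(0,\infty)$ of the time axis that equals $\sigma$ near $0$ and $4/(\pi-\sigma)$ near $\pi$.
\end{proof}

It remains to treat metrics given in other coordinates. This is needed only for Remark \ref{re:general} and for the generality of Theorem \ref{thm:expansion}, which includes the log-smooth metrics of \cite[Theorem 4.1]{Lei26}. The argument is that of Graham and Lee \cite{GL91}, adapted to conormal coefficients.

\begin{proposition}\label{prop:normal}
Let $g$ be asymptotically de Sitter, with $\beta$ and $g_{(0)}$ as in Definition \ref{def:AdS}. There is a diffeomorphism $\phi$ of collar neighborhoods, differing from the identity by $\cO(s^{1+\beta})$ in charts, such that $\phi^*g$ is in Gaussian gauge and $H-g_{(0)}\in\cO(s^\beta)$.
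\end{proposition}

\begin{proof}
We look for $s=\sigma\exp(\psi)$ with $|\dd\log s|^2_g=-1$. For $\eta$ in the unit ball bundle of $T^*X$, the expression $|\xi\,\dd\sigma/\sigma+\eta|_g^2+\xi^2$ is a quadratic polynomial in $(\xi,\eta)$ with coefficients in $\cO(\sigma^\beta)$. So for small $\sigma$, the equation $|\xi\,\dd\sigma/\sigma+\eta|_g^2=-1$ has a root $\xi=1+p(\sigma,x,\eta)$ with $p\in\cO(\sigma^\beta)$, derivatives in $\eta$ included. It suffices to solve
\begin{equation}\label{eq:HJ}
\partial_\sigma\psi=\sigma^{-1}p(\sigma,x,\dd_x\psi).
\end{equation}

The characteristic vector field of \eqref{eq:HJ} on $T^*X$ has $C^l$ norm $O(\sigma^{\beta-1})$ for every $l$, which is integrable in $\sigma$. By Gr\"onwall's inequality, its flow from time $\rho>0$ to time $\sigma$ moves the zero section by at most $C_l\sigma^\beta$ in $C^l$, uniformly in $\rho$. The image is thus a graph over $X$ for $\sigma\leq\sigma_1$, with $\sigma_1$ independent of $\rho$. Hence the solution $\psi_\rho$ vanishing at $\sigma=\rho$ exists on $[\rho,\sigma_1]$ and satisfies $\|\dd_x\psi_\rho\|_{C^l}\leq C_l\sigma^\beta$. Integrating and differentiating \eqref{eq:HJ} gives the same bounds for $\psi_\rho$ and all its $\sigma\partial_\sigma$-derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges as $\rho\to0$ to a solution $\psi\in\cO(\sigma^\beta)$.

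In the coordinates $(s,x)$, the metric is still asymptotically de Sitter, with the same $\beta$ and $g_{(0)}$. Therefore $-s^{-1}\operatorname{grad}_g\log s=\partial_s+Y$, where $Y\in\cO(s^\beta)$ is tangent to $X$. The flow $\Psi_s$ of $Y$ starting from $s=0$ differs from the identity by $\cO(s^{1+\beta})$. The curves $s\mapsto(s,\Psi_s(y))$ are orthogonal to the slices, and their tangent vectors have squared length $-s^{-2}$. So in the coordinates $(s,y)$ the metric has the form \eqref{eq:gauge}, with $H=\Psi_s^*(s^2g|_{TX})\in g_{(0)}+\cO(s^\beta)$.
\end{proof}

\end{document}
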